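\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\DeclareMathOperator{\im}{Im}

\title{Generator Identification for Linear SDEs\\ via the Span of the Solution Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Geng, Huang, Huang and Gong proved that a rank condition decides whether the generator of a linear stochastic differential equation (SDE) with additive noise is determined by the law of its solution, provided that the drift matrix has distinct eigenvalues. We give a half-page proof that needs no assumption on the eigenvalues. The law determines the drift matrix exactly on the smallest subspace containing the process, and the rank in question is the dimension of that subspace. The proof uses no Jordan form, no explicit solution and no covariance equation. The same argument proves their theorem on multiplicative noise, with one of its two hypotheses removed and the other weakened.
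\end{abstract}

\section{Introduction}

To predict how a system modelled by a stochastic differential equation (SDE) responds to an intervention, it is enough, under Lipschitz conditions, to know its generator \cite{hansen}. Repeating an experiment from one initial state reveals only the law of one solution. It is therefore natural to ask when this law determines the generator.

Let $W$ be an $m$-dimensional standard Brownian motion with components $W_{k,t}$, and fix $x_0\in\R^d$. We study the question for two models.
\begin{enumerate}
\item Additive noise, with $A\in\R^{d\times d}$ and $G\in\R^{d\times m}$:
\begin{equation}\label{eq:add}
dX_t=AX_t\,dt+G\,dW_t,\qquad X_0=x_0.
\end{equation}
\item Multiplicative noise, with $A,G_1,\dots,G_m\in\R^{d\times d}$:
\begin{equation}\label{eq:mult}
dX_t=AX_t\,dt+\textstyle\sum_{k=1}^m G_kX_t\,dW_{k,t},\qquad X_0=x_0.
\end{equation}
\end{enumerate}

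The main theorem of Wang, Geng, Huang, Huang and Gong \cite[Theorem 3.4]{wang} answers it for \eqref{eq:add} by a rank condition, when $A$ has distinct eigenvalues. For sufficiency, they compute the mean and the two-time covariance of the solution and compare derivatives of all orders. Necessity is the longer part. They translate the rank condition into real Jordan coordinates, using identifiability theorems for ordinary differential equations (ODEs) and a measure-zero argument. They then perturb one block of $A$, with separate cases for real and complex eigenvalues, and check that the Gaussian law is unchanged.

We replace these steps by the study of one object: the smallest subspace $S$ in which the process lives. The drift $AX_t$ is the conditional mean velocity of the process. Hence $A$ maps $S$ into itself, and the law determines $A$ on $S$. Changing $A$ on a complement of $S$ does not alter any sample path. So identifiability means $S=\R^d$, and the invariance of $S$ turns this into the rank condition.

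This proves the theorem for every $A$. The complete argument consists of identity \eqref{eq:velocity} and Appendices \ref{pf:span}--\ref{pf:main}. Applied to the process $X_tX_t^\top$, it also gives a stronger form of the result on multiplicative noise \cite[Theorem 3.5]{wang}.

\section{Background knowledge}

We use elementary It\^o calculus and It\^o's existence and uniqueness theorem \cite[Section 5.2]{karatzas}: an SDE with globally Lipschitz coefficients and a deterministic initial state has a unique continuous adapted solution, and its second moments are bounded on bounded time intervals. In particular, the solution of either model is continuous in $L^2$ and satisfies
\begin{equation}\label{eq:integral}
X_t=x_0+\int_0^t AX_s\,ds+N_t,
\end{equation}
where $N$ is a martingale. For \eqref{eq:add}, $N_t=GW_t$. For \eqref{eq:mult}, $N_t=\sum_k\int_0^tG_kX_s\,dW_{k,s}$.

Since $\E[N_{t+h}-N_t\mid X_t]=0$ and $h^{-1}\int_t^{t+h}AX_s\,ds\to AX_t$ in $L^1$, we obtain the classical description of the drift as a mean velocity:
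\begin{equation}\label{eq:velocity}
AX_t=\lim_{h\downarrow0}\E\Big[\frac{X_{t+h}-X_t}{h}\Bigm| X_t\Big]\qquad\text{in }L^1,\text{ for every }t\ge0.
\end{equation}

The generator is $\mathcal Lf(x)=(Ax)^\top\nabla f(x)+\frac12\operatorname{tr}\big(c(x)\nabla^2f(x)\big)$. Here $c(x)=GG^\top$ for \eqref{eq:add}, and $c(x)=\sum_kG_kxx^\top G_k^\top$ for \eqref{eq:mult}. A tilde always refers to a second SDE of the same type with the same initial state, and $X\eqd\tilde X$ means that the two solutions have the same law on path space. The following notion is that of \cite[Definitions 3.1 and 3.2]{wang}.

\begin{definition}
The generator is \emph{identifiable from $x_0$} if $X\eqd\tilde X$ implies $\tilde A=A$ and $\tilde c(x)=c(x)$ for all $x\in\R^d$.
\end{definition}

\section{Main results}

We begin with a lemma that holds for both models, and then treat the two kinds of noise in turn.

\subsection{Prerequisites}

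\begin{definition}
The \emph{span} $S$ of $X$ is the smallest linear subspace of $\R^d$ such that $X_t\in S$ almost surely for every $t\ge0$.
\end{definition}

The intersection of two subspaces with this property has it too, so one of least dimension is contained in all the others. Thus $S$ exists. It contains $x_0$ and, by continuity, almost surely the whole path.

\begin{lemma}\label{lem:span}
Let $X$ solve \eqref{eq:add} or \eqref{eq:mult}.
\begin{enumerate}
\item[(a)] $AS\subseteq S$.
\item[(b)] If $X\eqd\tilde X$, then $\tilde A=A$ on $S$.
\end{enumerate}
\end{lemma}

Both parts are read off from \eqref{eq:velocity}; see Appendix \ref{pf:span}.

\subsection{Identifying generators under additive noise}

Write $\im B$ for the column space of a matrix $B$. Put $H=GG^\top$ and
\[
M=[\,x_0\,|\,Ax_0\,|\cdots|\,A^{d-1}x_0\,|\,H\,|\,AH\,|\cdots|\,A^{d-1}H\,].
\]
Up to the order of its columns, $M$ is the matrix in \cite[Theorem 3.4]{wang}.

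\begin{lemma}\label{lem:add}
The span of the solution of \eqref{eq:add} is $S=\im M$.
\end{lemma}

This is proved in Appendix \ref{pf:add}. The two lemmas give the main theorem.

\begin{theorem}\label{thm:main}
Let $x_0\in\R^d$, $A\in\R^{d\times d}$ and $G\in\R^{d\times m}$ be arbitrary. The generator of \eqref{eq:add} is identifiable from $x_0$ if and only if $\operatorname{rank}M=d$.
\end{theorem}

The proof is in Appendix \ref{pf:main}. Geometrically, identification fails exactly when the process stays in a hyperplane through the origin.

\medskip\noindent\textbf{Remark.} Sufficiency for all $A$, and necessity for $A$ with distinct eigenvalues, are due to \cite{wang}. The discussion after Theorem 3.4 there says that the condition is not necessary when $A$ has repeated eigenvalues. Theorem \ref{thm:main} shows that it is necessary in that case too.

\subsection{Identifying generators under multiplicative noise}

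The counterpart of Lemma \ref{lem:add} is the following statement, proved in Appendix \ref{pf:multspan}.

\begin{lemma}\label{lem:mult}
The span of the solution of \eqref{eq:mult} is the smallest subspace that contains $x_0$ and is invariant under $A,G_1,\dots,G_m$.
\end{lemma}

The diffusion coefficient $c(X_t)$ is part of the drift of $X_tX_t^\top$, so Lemma \ref{lem:span} can identify it as well. On the space $\Sym_d$ of real symmetric $d\times d$ matrices, define
\[
\mathcal A(Y)=AY+YA^\top+\textstyle\sum_{k}G_kYG_k^\top,\qquad \mathcal G_k(Y)=G_kY+YG_k^\top .
\]
Let $V$ be the smallest subspace of $\Sym_d$ that contains $x_0x_0^\top$ and is invariant under $\mathcal A,\mathcal G_1,\dots,\mathcal G_m$.

\begin{theorem}\label{thm:mult}
If $V=\Sym_d$, then the generator of \eqref{eq:mult} is identifiable from $x_0$.
\end{theorem}

The proof is in Appendix \ref{pf:mult}. In \cite[Theorem 3.5]{wang} the same conclusion is drawn from two hypotheses, which in our notation read:
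\begin{enumerate}
\item[A1] the vectors $A^jx_0$, $0\le j<d$, span $\R^d$;
\item[A2] the matrices $\mathcal A^j(x_0x_0^\top)$, $0\le j<d(d+1)/2$, span $\Sym_d$.
\end{enumerate}
The matrices in A2 belong to $V$. So Theorem \ref{thm:mult} contains that result, and A1 can be dropped.

\section{Examples}

\textbf{A repeated eigenvalue.} In \eqref{eq:add}, take $A=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, $x_0=0$ and $m=1$. If $G=e_2$, then $S$ contains $e_2$ and $Ae_2=e_1$, so the generator is identifiable. If $G=e_1$, then $X_t=W_te_1$, and the drift matrix $A+e_2e_2^\top$ produces the same paths.

\medskip\noindent\textbf{Multiplicative noise in the plane.} Let $d=2$, and suppose that $x_0$ and $u=G_1x_0$ are linearly independent. Applying $\mathcal G_1$ twice shows that $V$ contains
\[
x_0x_0^\top,\qquad ux_0^\top+x_0u^\top,\qquad 2uu^\top+\big((G_1u)x_0^\top+x_0(G_1u)^\top\big).
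\]
The term in large parentheses is a combination of the first two matrices. Hence $uu^\top\in V$ and $V=\Sym_2$, so the generator is identifiable for every $A$.

This covers the two systems in \cite[Appendix C]{wang} that were chosen to violate A1 and A2. The first has $x_0=(1,1)^\top$ and $u=(-0.25,-0.51)^\top$. The second has $x_0=(1,-1)^\top$ and $u=(-0.7,-0.9)^\top$. Both generators are therefore identifiable. The simulations in \cite{wang} suggested this for the first system. The large estimation errors reported for the second must have another cause, which we have not investigated.

\section{Related work}

For the ODE $\dot x=Ax$, Stanhope, Rubin and Swigon \cite{stanhope} showed that one trajectory determines $A$ exactly when it is not confined to a proper subspace. Our proof carries their principle over to laws of processes. Qiu et al.\ \cite{qiu} describe the same obstruction in Jordan coordinates, and \cite{wang} builds on that description. The rank condition, its reading in terms of invariant subspaces, and the use of $\mathcal A$ for identification all come from \cite{wang}. The subspace $\im M$ is Kalman's controllable subspace for the pair $(A,[x_0\,|\,G])$. Ulusarslan, Kilbertus and Schneider \cite{ulusarslan} call it the visible subspace, and show that it limits what an experiment can reveal about a deterministic linear system with control inputs. Lemma \ref{lem:mult} is likewise the stochastic form of a standard fact about bilinear control systems.

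On the probabilistic side, \eqref{eq:velocity} is Nelson's mean forward derivative \cite{nelson}, and it is well known that the law of a diffusion determines its coefficients along its paths. Recent identifiability arguments use this fact when the noise covariance is positive definite \cite{tran,wang26}; in \eqref{eq:add}, that assumption makes the rank condition automatic. Guan et al.\ \cite{guan} study the different problem in which only the one-time marginals are observed. Our contribution is to combine \eqref{eq:velocity} with the span of the process, which handles degenerate noise and an arbitrary spectrum at once.

\section{Conclusion and discussion}

The rank condition of \cite{wang} says that the solution spans the state space. Under additive noise this is equivalent to identifiability for every drift matrix. Under multiplicative noise it is sufficient that $X_tX_t^\top$ span the symmetric matrices. It is also necessary that $X_t$ span $\R^d$, by the perturbation in Appendix \ref{pf:main}. We do not give an exact criterion for the multiplicative systems that lie between these two conditions.

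\appendix
\section{Detailed proofs}

\subsection{Proof of Lemma \ref{lem:span}}\label{pf:span}
\begin{proof}
(a) The increments of $X$ lie in $S$, hence so does the right side of \eqref{eq:velocity}. Thus, for every $t$, $X_t$ lies almost surely in the subspace $\{x:Ax\in S\}$. By minimality, this subspace contains $S$.

(b) As a function of the current state, the right side of \eqref{eq:velocity} depends only on the law of the process. Thus, for every $t$, $Ax=\tilde Ax$ for almost every $x$ under the common law of $X_t$ and $\tilde X_t$. By minimality, $\ker(A-\tilde A)$ contains $S$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:add}}\label{pf:add}
\begin{proof}
By the Cayley--Hamilton theorem, $\im M$ is the smallest $A$-invariant subspace containing $x_0$ and $\im H=\im G$. So \eqref{eq:add} can be solved inside $\im M$, and uniqueness gives $S\subseteq\im M$.

Conversely, $S$ contains $x_0$ and is $A$-invariant by Lemma \ref{lem:span}(a). Hence
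\begin{equation}\label{eq:noise}
N_1=X_1-x_0-\int_0^1AX_s\,ds
\end{equation}
lies in $S$ almost surely, and so do the columns of $H=\E[N_1N_1^\top]$. Therefore $\im M\subseteq S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
\begin{proof}
By Lemma \ref{lem:add}, the rank condition says that $S=\R^d$.

\textbf{Sufficiency.} Let $S=\R^d$ and $X\eqd\tilde X$. Lemma \ref{lem:span}(b) gives $\tilde A=A$. Then \eqref{eq:noise} expresses $N_1$ and $\tilde N_1$ as the same continuous function of the paths $X$ and $\tilde X$. They therefore have the same law, and their covariances $GG^\top$ and $\tilde G\tilde G^\top$ agree.

\textbf{Necessity.} If $S\ne\R^d$, choose $w\neq0$ orthogonal to $S$ and put $\tilde A=A+ww^\top\neq A$. Almost surely, $\tilde AX_t=AX_t$ for all $t$. So $X$ is also the solution of \eqref{eq:add} with parameters $(\tilde A,G)$, and the generator is not identifiable.
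\end{proof}

\subsection{Proof of Lemma \ref{lem:mult}}\label{pf:multspan}
\begin{proof}
Equation \eqref{eq:mult} can be solved inside any subspace that contains $x_0$ and is invariant under $A,G_1,\dots,G_m$. By uniqueness, every such subspace contains $S$. We know that $x_0\in S$ and $AS\subseteq S$, so it remains to show that $G_kS\subseteq S$.

By \eqref{eq:integral}, $N_t\in S$ almost surely. For $w$ orthogonal to $S$, the It\^o isometry gives
\[
0=\E\big[(w^\top N_t)^2\big]=\sum_{k=1}^m\E\int_0^t(w^\top G_kX_s)^2\,ds\qquad\text{for all }t\ge0.
\]
By continuity, almost surely $w^\top G_kX_s=0$ for all $s$ and $k$. By minimality, $w^\top G_k$ vanishes on $S$. Since $w\perp S$ was arbitrary, $G_kS\subseteq S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}\label{pf:mult}
\begin{proof}
By It\^o's product rule, $Y_t=X_tX_t^\top$ satisfies
\[
dY_t=\mathcal A(Y_t)\,dt+\textstyle\sum_{k}\mathcal G_k(Y_t)\,dW_{k,t},\qquad Y_0=x_0x_0^\top.
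\]
This is an SDE of type \eqref{eq:mult} on the vector space $\Sym_d$. By Lemma \ref{lem:mult}, the span of $Y$ is $V=\Sym_d$. It follows that $S=\R^d$, since a nonzero $w\perp S$ would confine $Y$ to the proper subspace $\{Z\in\Sym_d:Zw=0\}$.

Now let $X\eqd\tilde X$, so that also $Y\eqd\tilde Y$. Lemma \ref{lem:span}(b), applied to $X$ and to $Y$, gives $\tilde A=A$ and $\tilde{\mathcal A}=\mathcal A$. Since
\[
c(x)=\mathcal A(xx^\top)-Axx^\top-xx^\top A^\top,
\]
we conclude that $\tilde c(x)=c(x)$ for all $x\in\R^d$.
\end{proof}

\end{document}
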